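# Exact topological invariants and node counting for holographic Weyl and Weyl-$Z_2$ semimetals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological charges of a strongly coupled semimetal are encoded in its zero-frequency fermion Green's function. For the fully backreacted holographic Weyl and Weyl-$Z_2$ semimetals they have been computed only numerically, at selected parameters, and an infinite sequence of nodes has been reported. We determine them analytically on every zero-temperature background, for probe masses $0<|m_f|<1/2$ and any Yukawa coupling. The nodes of each sector are the zeros of one real function on a bounded interval, and the signs of this function give all the Chern numbers. The reported unbounded sequence of nodes is therefore absent. The net charge on the positive half axis is one below a unique critical Yukawa coupling and zero above it. Under explicit inequalities on the background we prove that the Weyl-$Z_2$ semimetal has exactly four nodes, with charges $(\pm1,0)$ and $(0,\pm1)$.

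## 1 Introduction

A Weyl node is protected by the Chern number of the occupied bands on a surface that surrounds it. The number, positions and charges of the nodes thus specify the topology of a Weyl semimetal. A Weyl-$Z_2$ semimetal also has a spin degree of freedom, and its nodes carry a spin-Chern number as well.

At strong coupling there are no bands. Their role is taken by the eigenvectors of the topological Hamiltonian $H_{\rm top}(\mathbf k)=-G^{-1}(0,\mathbf k)$ [1, 2]. Holography provides strongly coupled Weyl [3] and Weyl-$Z_2$ [4] semimetals, in which $G$ is obtained from bulk fermions [5, 6] with a Yukawa coupling [7].

Liu and Sun [8] found charges $\pm1$ in the holographic Weyl semimetal when the ratio $M/b$ of mass to axial source is small. Song, Rong and Sin [9] found one pair of nodes numerically at finite temperature, without backreaction. Chen, Ji and Sun [10] included backreaction numerically and treated the Weyl-$Z_2$ model. They reported infinitely many nodes of charge $\pm1$, extending to large momentum, and later studied coexisting and critical phases in the same way [11]. Recently Seo and Sin [12] obtained exact Green's functions and charges for a massless probe in pure AdS. Their field profiles are prescribed so that the radial equation contains one constant Hamiltonian. On a backreacted solution the Hamiltonians at different radii do not commute, and the background is not known in closed form.

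In this work we use positivity properties of the radial equation, which do not require solving it. For the equations of [8, 10] we prove the following.

1. On every background the nodes lie on the axis, at $|k_z|<b$. In the Weyl phase their number is finite, except possibly for a discrete set of Yukawa couplings.
2. Every Chern number is given by a sign formula. The net charge at $k_z>0$ changes from $1$ to $0$ at a unique Yukawa coupling $\eta_c$.
3. Under explicit inequalities, with full backreaction, each sector has exactly one pair of nodes.

These results extend the unit charges of [8, 10] to the whole phase diagram and correct the node count of [10].

Section 2 reviews the models and constructs the topological Hamiltonian. Section 3 locates and counts the nodes, and section 4 computes their charges. Section 5 discusses consequences and what remains open. An estimate on the background is proved in appendix A.

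## 2 Topological Hamiltonian of the holographic Weyl semimetal

### 2.1 Review of the holographic models

We take $2\kappa^2=L=1$ and unit axial charges. The vector gauge fields and the Chern-Simons terms do not affect the background. The remaining action of the Weyl-$Z_2$ model [4, 10] is

$$
S=\int d^5x\sqrt{-g}\Big[R+12-\sum_{i=1,2}\Big(\tfrac14F_i^2+|(\partial-iA_i)\Phi_i|^2-3|\Phi_i|^2+\tfrac\lambda2|\Phi_i|^4\Big)\Big].
$$

At zero temperature,

$$
ds^2=d\rho^2+u(-dt^2+dx^2)+f\,dy^2+h\,dz^2,\qquad A_1=A\,dz,\quad A_2=C\,dy,\quad \Phi_i=\phi_i>0 .
$$

Here $d\rho=dr/\sqrt u$, and a prime denotes $d/d\rho$. At the boundary $r\simeq e^\rho\to\infty$ and

$$
u,f,h\simeq r^2,\qquad A\to b,\quad C\to c,\quad r\phi_i\to M_i ,
$$

with positive sources. The Weyl semimetal of [3] is the case $\phi_2=C=0$, $f=u$.

In the Weyl (or Weyl-$Z_2$) phase the infrared geometry is unit-radius AdS$_5$. There $A\to a_0>0$, $C\to c_0>0$, and the scalars vanish as $r^{-3/2}e^{-{\rm const}/r}$. The anomalous Hall conductivity is proportional to $a_0$.

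By a *background* we mean any solution for which $\rho$ covers $\mathbb R$ and the fluxes $NAA'/h$ and $NCC'/f$, with $N=u\sqrt{fh}$, vanish as $\rho\to-\infty$. This includes the Weyl, critical and trivial phases. Maxwell's equation gives $(NAA'/h)'=N(A'^2+2\phi_1^2A^2)/h>0$. Hence

$$
A'>0,\qquad 0\le a_0<A<b , \tag{2.1}
$$

and likewise for $C$. Until section 4.2 we consider the first sector and write

$$
\phi=\phi_1,\qquad M=M_1,\qquad p=h^{-1/2},\qquad a=pA .
$$

### 2.2 Green's functions from probe fermions

After the spin connection is scaled out, the probe equations of [8, 10] read

$$
\Big[\Gamma^r\partial_\rho-\frac{i\omega\Gamma^t}{\sqrt u}+\frac{ik_x\Gamma^x}{\sqrt u}+\frac{ik_y\Gamma^y}{\sqrt f}+ip(k_z\mp A)\Gamma^z\mp m_f\Big]\psi_{1,2}=\eta\phi\,\psi_{2,1}, \tag{2.2}
$$

$$
\Gamma^r=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \Gamma^t=\begin{pmatrix}0&i\\ i&0\end{pmatrix},\qquad \Gamma^j=\begin{pmatrix}0&i\sigma_j\\-i\sigma_j&0\end{pmatrix}.
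$$

We take $\eta>0$, since its sign can be absorbed in $\psi_2$, and $0<m\equiv|m_f|<1/2$.

Let $\psi_{l\pm}$ be the components with $\Gamma^r=\pm1$. The source is the coefficient of $r^{m_f}$ in $(\psi_{1+},\psi_{2-})$. The response is the coefficient of $r^{-m_f}$ in $(-\psi_{2+},\psi_{1-})$. The Green's function is $i\Gamma^t$ times the map from source to response.

Set $s=(\psi_{1+},-\psi_{2-})$ and $\chi=(\psi_{1-},\psi_{2+})$, and let Pauli matrices $\tau_j$ act on the two entries. For $m_f=m$, equation (2.2) becomes

$$
s'=ms+\Big(\mathcal H-\frac{\omega}{\sqrt u}\Big)\chi,\qquad \chi'=-m\chi+\Big(\mathcal H+\frac{\omega}{\sqrt u}\Big)s, \tag{2.3}
$$

with $\mathcal H=\tau_z(k_x\sigma_x/\sqrt u+k_y\sigma_y/\sqrt f+pk_z\sigma_z)-a\sigma_z+\eta\phi\tau_x$. We conjugate once more, by the constant unitary matrix $\frac12(1+\sigma_z)+\frac12(1-\sigma_z)\tau_z$, and obtain

$$
\mathcal H=\frac{k_x\sigma_x}{\sqrt u}+\frac{k_y\sigma_y}{\sqrt f}+\sigma_z\mathcal L,\qquad \mathcal L=p\,(k_z\tau_z+\mu\tau_x-A),\qquad \mu\equiv\eta\sqrt h\,\phi . \tag{2.4}
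$$

This is the free Weyl semimetal Hamiltonian with a running axial field $A(\rho)$ and a running mass $\mu(\rho)$. At the boundary $\mu\to\eta M$.

Let $\omega=i\epsilon$ with $\epsilon$ real. Infalling solutions then decay in the infrared. We call a solution *regular* if $|s|^2+|\chi|^2$ is integrable at $\rho=-\infty$. The following is an adaptation of Weyl's limit-point argument.

**Proposition 2.1.** *For real $\epsilon$ and $\mathbf k$, the regular solutions form a four-dimensional space $\chi=\mathcal G(\rho)s$, with $\|\mathcal G\|<1$. The limit*

$$
\mathcal M(i\epsilon,\mathbf k)=\lim_{\rho\to\infty}e^{2m\rho}\mathcal G(\rho)
$$

*is finite and continuous in $(\epsilon,\mathbf k,\eta)$. If arbitrary data with $\|\mathcal G\|\le1$ are imposed at a cutoff $\rho_0$, the resulting $\mathcal G$ and $\mathcal M$ converge to the regular ones as $\rho_0\to-\infty$, locally uniformly in the parameters.*

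*Proof.* By (2.3), $Q=|s|^2-|\chi|^2$ obeys

$$
Q'=2m(|s|^2+|\chi|^2). \tag{2.5}
$$

A regular solution tends to zero along some sequence $\rho\to-\infty$. If it is nonzero, it therefore has $Q>0$, and so $s\neq0$, everywhere. The regular space thus has dimension at most four.

Take cutoffs $\rho_n\to-\infty$ and a convergent sequence of parameters. The cutoff solutions have $Q\ge0$ for $\rho\ge\rho_n$, so they form graphs $\chi=\mathcal G_ns$ with $\|\mathcal G_n\|\le1$. Any limit point of $\mathcal G_n(0)$ defines a four-dimensional space of solutions with $Q\ge0$ on all of $\mathbb R$. By (2.5) these solutions are regular. The limit point is therefore unique, which proves existence, convergence and continuity of $\mathcal G$.

With $\mathcal D=\mathcal H-i\epsilon/\sqrt u$, the flow equation is

$$
(e^{2m\rho}\mathcal G)'=e^{2m\rho}(\mathcal D^\dagger-\mathcal G\mathcal D\mathcal G). \tag{2.6}
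$$

The right side is $O(e^{(2m-1)\rho})$, uniformly in the cutoff, so the same statements hold for $\mathcal M$. ∎

Since $s'=(m+\mathcal D\mathcal G)s$ and $\mathcal D$ is integrable at the boundary, regular solutions are labelled bijectively by $s_0=\lim e^{-m\rho}s$. Reversing the sign of $m_f$ exchanges $s$ with $\chi$ and $\omega$ with $-\omega$. Up to a constant change of basis we have

$$
\begin{aligned}
m_f>0:&\quad G(\omega)=-\mathcal M(\omega), & H_{\rm top}&=\mathcal M(0)^{-1},\\
m_f<0:&\quad G(\omega)=-\mathcal M(-\omega)^{-1}, & H_{\rm top}&=\mathcal M(0).
\end{aligned}
$$

A *node* is a momentum at which $\det\mathcal M(0,\mathbf k)=0$. It is a pole of $G$ for $m_f<0$ and a zero of $G$ for $m_f>0$. At all other momenta $G(0,\mathbf k)$ is finite and invertible.

### 2.3 The topological Hamiltonian method

The method of [1] requires $G$ to have no zeros or poles at nonzero imaginary frequency. This can now be verified. From (2.3), $({\rm Im}\,s^\dagger\chi)'=\epsilon(|s|^2+|\chi|^2)/\sqrt u$, so

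$$
s_0^\dagger\,\frac{\mathcal M-\mathcal M^\dagger}{2i}\,s_0=\epsilon\int\frac{d\rho}{\sqrt u}\,(|s|^2+|\chi|^2).
$$

Thus $H_{\rm top}$ is Hermitian, and for $\epsilon\ne0$ the matrix $\epsilon\,{\rm Im}\,G(i\epsilon)$ is negative definite. The same is true with $G$ replaced by $(i\epsilon-H_{\rm top})^{-1}$. Away from the nodes, the linear interpolation between these two matrices is therefore invertible, as the deformation argument of [1] requires.

From now on $\omega=0$. For either sign of $m_f$, the occupied space is the negative eigenspace of $\mathcal M$. Our main tool is a radial version of the Lyapunov inequality used in matrix inertia theorems [13].

**Proposition 2.2.** *Let $J$ be Hermitian and independent of $\rho$. If $\{\mathcal H(\rho),J\}>0$ for all $\rho$, then $\{\mathcal M,J\}>0$. In particular, $\mathcal M$ is invertible.*

*Proof.* Equation (2.3) gives

$$
(2\,{\rm Re}\,s^\dagger J\chi)'=s^\dagger\{\mathcal H,J\}s+\chi^\dagger\{\mathcal H,J\}\chi .
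$$

Integrating along a nonzero regular solution yields $s_0^\dagger\{\mathcal M,J\}s_0>0$. This excludes $\mathcal Ms_0=0$. ∎

## 3 Nodes of the effective band structure

### 3.1 Location of the nodes

On the axis $\mathbf k=(0,0,k)$ the flow equation is solved by $\mathcal G=\sigma_zg$, where

$$
g'=-2mg+\mathcal L-g\mathcal Lg,\qquad g=-g_0+g_3\tau_z+g_1\tau_x .
$$

With $\vec g=(g_3,g_1)$ and $\vec\ell=p\,(k,\mu)$, this reads

$$
\begin{aligned}
g_0'&=a\,(1-g_0^2-|\vec g|^2)-2g_0\,(m+\vec g\cdot\vec\ell),\\
\vec g\,'&=\vec\ell\,(1-g_0^2+|\vec g|^2)-2\vec g\,(m+ag_0+\vec g\cdot\vec\ell).
\end{aligned} \tag{3.1}
$$

The factors multiplying $a$ and $\vec\ell$ in the first terms are positive, because $\|g\|<1$. Starting from $g=0$ at a cutoff and then removing the cutoff shows that $g_0,g_1\ge0$.

The functions $e^{2m\rho}g_0$ and $e^{2m\rho}g_1$ obey linear equations with positive sources and with coefficients integrable at the boundary. Hence $\hat g=\lim e^{2m\rho}g$ has $\hat g_0,\hat g_1>0$. In the same way $\hat g_3>0$ for $k>0$.

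The lower eigenvalue of $\hat g$ is therefore always negative. The upper one is

$$
\Delta(k)=\sqrt{\hat g_1^2+\hat g_3^2}-\hat g_0 .
$$

It is continuous, and conjugation by $\tau_x$ shows that it is even. It is the strongly coupled counterpart of $\sqrt{k^2+M^2}-b$.

**Proposition 3.1.** *On every background:*

*(i) The nodes are exactly the points $(0,0,k)$ with $\Delta(k)=0$.*

*(ii) $\Delta(k)>0$ for $|k|\ge b$.*

*(iii) $\Delta(k)<0$ for $k^2<\inf_\rho(A^2-\mu^2)$.*

*Proof.* Off the axis, take $J=k_x\sigma_x+k_y\sigma_y$. Then $\{\mathcal H,J\}=2k_x^2/\sqrt u+2k_y^2/\sqrt f>0$, so there is no node. On the axis $\mathcal M=\sigma_z\hat g$, which proves (i).

For $k\ge b$, take $J=\sigma_z\tau_z$. By (2.1), $\{\mathcal H,J\}=2p(k-A\tau_z)>0$. Hence $\hat g_3-\hat g_0\tau_z>0$, which proves (ii).

In case (iii) we have $\mathcal L<0$ everywhere, and $J=-\sigma_z$ gives $\hat g<0$. ∎

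This already excludes a sequence of nodes extending to large momentum.

**Proposition 3.2.** *On a background in the Weyl or Weyl-$Z_2$ phase, the number of nodes is finite for all $\eta$ outside a discrete set.*

*Proof.* We use a standard fact about exponential dichotomies [14]. Suppose the coefficient matrix of a linear system is holomorphic in a parameter and converges, locally uniformly, to a matrix with no imaginary eigenvalue. Then the space of decaying solutions is holomorphic in that parameter.

In the coordinate $\int p\,d\rho$, the infrared limit of (2.3) on the axis has eigenvalues $\pm(k-a_0)$ and $\pm(k+a_0)$. Propagation to the boundary preserves analyticity, since the equations for $e^{-m\rho}s$ and $e^{m\rho}\chi$ have integrable coefficients. So $\det\hat g$ is analytic for $k\ne\pm a_0$. If it is nonzero at $k=a_0$, continuity and Proposition 3.1(ii) leave only finitely many zeros.

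Now fix $k=a_0$. A complex shift of $\eta$ with $|\delta\eta|\sup\phi<m$ preserves $Q'\ge0$. The cutoff solutions are then bounded and holomorphic in $\eta$, so $\det\hat g$ is analytic in $\eta$ by Vitali's theorem. At $\eta=0$ we have $\mathcal L<0$ by (2.1), and hence $\det\hat g\neq0$. Its zeros in $\eta$ are therefore discrete. ∎

### 3.2 A single pair of nodes

The matrix $\partial_k\mathcal L=p\tau_z$ is indefinite, so the usual comparison of Riccati equations does not make $\Delta$ monotonic. We will instead control the rotation of the eigenvectors along the flow.

**Proposition 3.3.** *If $\mu(\rho)$ is nondecreasing, then $\Delta$ is strictly increasing for $k>\eta M/\sqrt8$. If in addition*

$$
\inf_\rho\,(A^2-\mu^2)>\eta^2M^2/8, \tag{3.2}
$$

*there are exactly two nodes $(0,0,\pm k_*)$, and $\inf_\rho(A^2-\mu^2)\le k_*^2<b^2$.*

*Proof.* Write the eigenvalues of $g$ as $g_\pm=\tanh\frac{-\alpha\pm\beta}{2}$, and put $\vec g=|\vec g|(\cos\theta,\sin\theta)$. Define

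$$
\ell_\parallel=p(k\cos\theta+\mu\sin\theta),\qquad \ell_\perp=p(\mu\cos\theta-k\sin\theta).
$$

Equation (3.1) gives $g_\pm'=(-a\pm\ell_\parallel)(1-g_\pm^2)-2mg_\pm$ and $|\vec g|\,\theta'=\ell_\perp(1-g_+g_-)$. Equivalently,

$$
\alpha'=2a-2m\sinh\alpha\cosh\beta,\qquad \beta'=2\ell_\parallel-2m\cosh\alpha\sinh\beta,\qquad \theta'=2\ell_\perp\coth\beta . \tag{3.3}
$$

For $k>0$ the quantity $\nu=k\tan\theta$ obeys

$$
\nu'=2p\coth\beta\,\sqrt{k^2+\nu^2}\,(\mu-\nu).
$$

By Proposition 2.1 we may start at a cutoff $\rho_0$ with $\alpha=\beta=1$ and $\nu=\mu(\rho_0)$. Then $\alpha$ and $\beta$ stay positive. Since $\mu$ is nondecreasing, $0<\nu\le\mu$ for all later $\rho$. Thus $\ell_\perp\ge0$, and $\theta$ is nondecreasing and stays in $(0,\pi/2)$.

Now differentiate with respect to $k$ and set

$$
X=-\partial_k\alpha,\qquad Y=\partial_k\beta,\qquad Z=\sinh\beta\,\Big(\partial_k\theta+\frac{\sin\theta\cos\theta}{k}\Big).
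$$

All three vanish at $\rho_0$. We use

$$
\partial_k\ell_\parallel=p\cos\theta+\ell_\perp\partial_k\theta,\qquad \partial_k\ell_\perp=-p\sin\theta-\ell_\parallel\partial_k\theta,\qquad pk=\ell_\parallel\cos\theta-\ell_\perp\sin\theta .
$$

Equation (3.3) then gives

$$
X'=-\gamma X+\tilde\gamma Y,\qquad (Y+iZ)'=-(\gamma+i\varpi)(Y+iZ)+\tilde\gamma X+S_1+iS_2, \tag{3.4}
$$

where

$$
\gamma=2m\cosh\alpha\cosh\beta,\qquad \tilde\gamma=2m\sinh\alpha\sinh\beta,\qquad \varpi=\frac{\theta'}{\cosh\beta},
$$

$$
S_1=2p\cos\theta\;\frac{k^2+2\nu^2-\mu\nu}{k^2+\nu^2},\qquad S_2=\frac{2\ell_\perp}{k}\cos^2\theta\cosh\beta .
$$

We have $S_2\ge0$. Also $2\nu^2-\mu\nu\ge-\mu^2/8\ge-\eta^2M^2/8$, so $S_1>0$ for $k>\eta M/\sqrt8$.

The rotation angle $\vartheta=\int_{\tilde\rho}^{\rho}\varpi$ is bounded by the increase of $\theta$, so $0\le\vartheta\le\theta(\rho)<\pi/2$. Integrating (3.4) gives

$$
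\begin{aligned}
X(\rho)&=\int_{\rho_0}^\rho d\tilde\rho\;e^{-\int_{\tilde\rho}^\rho\gamma}\;\tilde\gamma Y,\\
Y(\rho)&=\int_{\rho_0}^\rho d\tilde\rho\;e^{-\int_{\tilde\rho}^\rho\gamma}\,\big[(\tilde\gamma X+S_1)\cos\vartheta+S_2\sin\vartheta\big].
\end{aligned} \tag{3.5}
$$

This Volterra system has nonnegative kernels and sources. Iteration gives $X,Y\ge0$.

It remains to keep strict positivity when the cutoff is removed. Restrict $k$ to a compact interval above $\eta M/\sqrt8$. On $\rho\ge0$, the function $e^{2m\rho}g$ converges uniformly to the regular one, which has $\hat g_3>0$. For sufficiently negative $\rho_0$, therefore, $\theta$ stays uniformly below $\pi/2$ and $\gamma-2m=O(e^{-4m\rho})$ uniformly.

Keeping only the $S_1$ term on $0\le\tilde\rho\le1$ in (3.5) gives $e^{2m\rho}Y\ge2v$ for $\rho\ge1$, with $v>0$ independent of $\rho_0$ and $k$. Since $\Delta=\lim e^{2m\rho}(\beta-\alpha)/2$, we obtain

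$$
\Delta(\tilde k)-\Delta(k)\ge v\,(\tilde k-k)\qquad\text{for }\tilde k>k .
$$

Under (3.2), Proposition 3.1 shows that $\Delta$ is negative up to a point beyond $\eta M/\sqrt8$ and positive at $b$. It thus has exactly one positive zero. ∎

The monotonicity of $\mu$ follows from the field equations when the matter fields are not too large.

**Proposition 3.4.** *Let $0\le\lambda\le1$. Suppose that a background in the Weyl or Weyl-$Z_2$ phase satisfies, at every radius,*

$$
\phi_1^2+\phi_2^2\le1,\qquad \frac{A^2\phi_1^2}{h}+\frac{C^2\phi_2^2}{f}\le3 . \tag{3.6}
$$

*Then $\sqrt h\,\phi_1$ and $\sqrt f\,\phi_2$ are nondecreasing.*

The proof is in appendix A. Condition (3.6) allows backreaction of order one. For comparison, at the critical point of [3] with $\lambda=1/10$, the two left sides are about $0.90$ and $2.6$.

## 4 Topological invariant of the Weyl-$Z_2$ semimetal

### 4.1 The chiral charge

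We normalize the Chern number of the occupied bundle so that $\boldsymbol\sigma\cdot\mathbf k$ has charge $+1$.

**Theorem 4.1.** *On every background, let $\Sigma$ be a sphere that avoids the nodes and meets the axis at $k_-<k_+$. Then*

$$
\mathcal C(\Sigma)=\tfrac12\big[{\rm sgn}\,\Delta(k_+)-{\rm sgn}\,\Delta(k_-)\big]. \tag{4.1}
$$

*In particular, an isolated node has charge $0$ or $\pm1$.*

*There is a unique $\eta_c\in(0,\infty)$ at which the origin is a node, and*

$$
\inf_\rho\frac a\phi\le\eta_c\le\sup_\rho\frac a\phi .
$$

*The net charges at $k_z>0$ and $k_z<0$ are $+1$ and $-1$ for $\eta<\eta_c$. Both vanish for $\eta>\eta_c$.*

*Proof.* With $J=k_x\sigma_x+k_y\sigma_y$, consider

$$
\mathcal M_t(\mathbf k)=\mathcal M(tk_x,tk_y,k_z)+(1-t)J,\qquad 0\le t\le1 .
$$

On the axis this does not depend on $t$. Off the axis $\{\mathcal M_t,J\}>0$: for $t>0$ this follows from Proposition 2.2, and for $t=0$ from $\{\sigma_z\hat g,J\}=0$. So $\mathcal M_t$ is invertible on $\Sigma$ throughout, and we may compute the Chern number from

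$$
\mathcal M_0=k_x\sigma_x+k_y\sigma_y+\sigma_z\,\hat g(k_z).
$$

Because $\hat g_1>0$, the matrix $\hat g$ has distinct eigenvalues and eigenvectors that are continuous in $k_z$. Hence $\mathcal M_0$ is a sum of two Hamiltonians of the form $\mathbf d\cdot\boldsymbol\sigma$. One has $d_z<0$ everywhere and is trivial. The other has $\mathbf d=(k_x,k_y,\Delta(k_z))$.

The degree of $\mathbf d/|\mathbf d|$ counts the preimages of the north pole. The point $k_\pm$ is such a preimage when $\Delta(k_\pm)>0$, and it has orientation $\pm1$. This proves (4.1).

By Proposition 3.1(ii), the net charge at $k_z>0$ is $\frac12[1-{\rm sgn}\,\Delta(0)]$. Since $\Delta$ is even, the net charge at $k_z<0$ is its opposite. At $k=0$ we have $g_3=0$, and $g_+=g_1-g_0$ satisfies the scalar equation

$$
(e^{2m\rho}g_+)'=e^{2m\rho}(\eta\phi-a)(1-g_+^2). \tag{4.2}
$$

For two couplings $\eta_2>\eta_1$, the difference of the solutions obeys a linear equation with a positive source. As in section 3.1, it follows that $g_+$ is nondecreasing in $\eta$ and that $\Delta(0)$ is strictly increasing in $\eta$. At $\eta=0$, equation (4.2) gives $\Delta(0)<0$.

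For large $\eta$ we have $\eta\phi>a$ on $\rho\ge0$, because $a/\phi\to b/M$. The value $g_+(0)$ is bounded below by its value at $\eta=0$, which exceeds $-1$. As long as $g_+\le0$, we have $({\rm artanh}\,g_+)'\ge\eta\phi-a$. So for large $\eta$ the function $g_+$ becomes positive before $\rho=1$, and (4.2) then gives $\Delta(0)>0$.

By continuity $\eta_c$ exists and is unique. The bounds on $\eta_c$ follow by integrating (4.2) when $\eta\phi-a$ has one sign. ∎

### 4.2 The $Z_2$ charge

The probes of [10] are four eight-component spinors. The pair $\psi_{1,2}$ obeys (2.2) with matrices $\Gamma^a\otimes\mathbb 1$ and coupling $\eta_1$. The pair $\psi_{3,4}$ has matrices $\hat\Gamma^a=\Gamma^a\otimes{\rm diag}(1,-1)$ and couples to $C$ and $\eta_2\phi_2$. The second tensor factor is a conserved spin. We therefore assign to every surface the two numbers

$$
Q_{\rm Weyl}=\tfrac12(\mathcal C_\uparrow+\mathcal C_\downarrow),\qquad Q_{Z_2}=\tfrac12(\mathcal C_\uparrow-\mathcal C_\downarrow), \tag{4.3}
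$$

where each Chern number is summed over both pairs of probes.

For $\psi_{1,2}$ the two spin blocks are identical. This pair contributes $(\mathcal C,0)$, with $\mathcal C$ given by (4.1).

For $\psi_{3,4}$, a cyclic permutation of the axes brings the spin-up block to the form (2.2), with $(A,\phi_1,h)$ replaced by $(C,\phi_2,f)$. Our proofs used only the positivity and boundary behaviour of the transverse metric components, so they all apply.

In the spin-down block $\hat\Gamma^a=-\Gamma^a$. The pair $(\psi_4,\psi_3)$ then obeys the spin-up equations with $C\to-C$ and $\eta_2\to-\eta_2$. The source is the standard one for this reordered pair. The response and $\hat\Gamma^t$ both change sign, so the formula for $G$ is unchanged.

The sign of $\eta_2$ is immaterial. Reversing the axial field in (2.4) sends $\mathcal H$ to $-W\mathcal HW$, with $W=\sigma_z\tau_y$. By (2.6) it sends $\mathcal M$ to $-W\mathcal MW$. This keeps the nodes and exchanges occupied with empty states. Thus $\mathcal C_\downarrow=-\mathcal C_\uparrow$, and this pair contributes $(0,\mathcal C_\uparrow)$.

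Theorem 4.1 therefore gives both charges on every background. The spin weighting in (4.3) is essential, since the unweighted Berry flux of a $Z_2$ node is zero. Combining the results, we reach the complete count.

**Theorem 4.2.** *Let $0\le\lambda\le1$ and $0<|m_f|<1/2$. Consider a fully backreacted solution in the Weyl-$Z_2$ phase that satisfies (3.6) and*

$$
\eta_1M_1<\frac{\sqrt8}{3}\,a_0,\qquad \eta_2M_2<\frac{\sqrt8}{3}\,c_0 . \tag{4.4}
$$

*Then there are exactly four nodes:*

| position | bounds | $(Q_{\rm Weyl},Q_{Z_2})$ |
|---|---|---|
| $(0,0,\pm k_1)$ | $\sqrt{a_0^2-\eta_1^2M_1^2}\le k_1<b$ | $(\pm1,0)$ |
| $(0,\pm k_2,0)$ | $\sqrt{c_0^2-\eta_2^2M_2^2}\le k_2<c$ | $(0,\pm1)$ |

*Under the corresponding conditions on its single sector, the holographic Weyl semimetal has exactly the first pair.*

*Proof.* By Proposition 3.4, $\mu$ is nondecreasing, so $\mu\le\eta_1M_1$. Hence $A^2-\mu^2\ge a_0^2-\eta_1^2M_1^2>\eta_1^2M_1^2/8$, which is (3.2). Proposition 3.3 gives one pair of nodes, with $\Delta<0$ between them and $\Delta>0$ outside. Their charges follow from (4.1) and (4.3). The second sector is treated in the same way. ∎

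The count and the charges remain valid if (4.4) is replaced by the weaker condition (3.2) in each sector.

## 5 Discussion and Outlook

We have reduced the topology of the holographic Weyl and Weyl-$Z_2$ semimetals to the sign of one function per sector. The location of the nodes, the charge formula and the existence of $\eta_c$ hold on every background.

The Weyl-$Z_2$ examples of [10] have $\eta=1$ and $M_1/b,\,M_2/c<0.05$. To leading order in these ratios, $a_0=b$ and $\phi_1=(M_1/b)\,\zeta^2K_1(\zeta)$ with $\zeta=b/r$, and similarly in the second sector. Since $\zeta^2K_1\le2$ and $\zeta^3K_1\le8$, the left sides of (3.6) are at most $0.02$ and $0.32$ at this order. These examples thus lie well inside the range of Theorem 4.2, which gives one node on each half axis. The further crossings reported there, and the interchange of their order, do not follow from (2.2). We have not identified their numerical origin. The bound $\|\mathcal G\|<1$ and the signs in section 3.1 offer simple checks on a numerical integration.

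The Yukawa coupling cannot be fixed without loss of generality. Since $0<\eta_c<\infty$ on every background, a weakly coupled probe has charged nodes even in the phase with zero Hall conductivity. A strongly coupled probe has zero net charge on each half axis even in the Weyl phase. On the critical background the origin is a node only if $\eta=\eta_c$.

Similarly, the proof of Proposition 3.2 shows that the infrared points $k_z=\pm a_0$, which set the Hall conductivity, are generically not nodes of $H_{\rm top}$. The invariant is a property of the probe and the background together.

We have not proved that there is a single pair on every background. For fixed $\eta$, condition (3.2) fails close to the transition, where $a_0\to0$. We have also not checked (3.2) and (3.6) on the numerical background with $M/b=0.705$ used in [10]. Propositions 3.1 and 3.2 and Theorem 4.1 still apply in these cases, but they allow further nodes of zero total charge in $0<k_z<b$. Excluding these is an open problem.

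Our arguments do not address the multiple nodal lines of [8, 11], which involve a two-form coupling. It would be interesting to extend the method to that coupling and to finite temperature.

## A Monotonicity of the running mass

We prove Proposition 3.4. Define

$$
H_0=\frac{u'}{2u},\qquad H_1=\frac{h'}{2h},\qquad H_2=\frac{f'}{2f},\qquad \Theta=2H_0+H_1+H_2 .
$$

For the first sector let

$$
a=\frac{A}{\sqrt h},\quad e=\frac{A'}{A},\quad E=ae,\quad y=\frac{\phi'}{\phi},\quad w=\phi^2-\frac\lambda6\phi^4,\quad \delta=H_0-H_1 ,
$$

and similarly for the second. We suppress the sector index except on $H_i$, and $\sum$ runs over the sectors present. With $\Lambda=4+\sum(w+E^2/6)$, the field equations are

$$
\begin{aligned}
H_0'+\Theta H_0&=\Lambda, & H_i'+\Theta H_i&=\Lambda-\tfrac12E^2-a^2\phi^2,\\
E'+(\Theta-H_i)E&=2a\phi^2, & y'+\Theta y+y^2&=a^2-3+\lambda\phi^2 .
\end{aligned}
$$

They imply that $N(\delta-aE/2)$ is constant, and it vanishes in the infrared. Hence

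$$
\delta=\tfrac12aE\ge0,\qquad \tfrac12E^2=e\delta,\qquad \delta'+\Theta\delta=e\delta+a^2\phi^2 . \tag{A.1}
$$

In the infrared $H_0,H_i\to1$ and $y\to+\infty$, while $\phi$, $\phi'$, $e$, $\delta$ and $E/\phi$ tend to zero.

We will use the following elementary fact. If $F'+PF\ge0$ with $P>0$, and $F\to0$ in the infrared, then $F\ge0$. Indeed, a negative value would only become more negative towards the infrared. Put $j=\sqrt{13}/2$ and $D=\sum\delta=4H_0-\Theta$.

*Step 1: $\Theta\ge2j$.* By (3.6),

$$
\Theta'+\Theta^2=16+\sum\big(4w+\tfrac16E^2-a^2\phi^2\big)\ge13 ,
$$

and $\Theta$ starts at $4$.

*Step 2: $e<1$ and $D<6/5$.* As long as $e\le1$ in both sectors, (A.1) gives $D'\le3-(2j-1)D$. Thus $D\le3/(\sqrt{13}-1)<6/5$, and consequently

$$
\Theta-2H_i\ge\frac{\Theta-D}2>\frac65,\qquad H_0+H_i\ge\frac{\Theta-D}2>\frac65,\qquad \Theta-H_0=\frac{3\Theta-D}4>\frac{12}5 . \tag{A.2}
$$

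Now $e'=2\phi^2-e^2-(\Theta-2H_i)e$ would be negative at $e=1$. So $e$ never reaches $1$, and (A.2) holds everywhere.

*Step 3: $\delta\le\phi^2(y+j)$.* The difference $F=\phi^2(y+j)-\delta$ obeys

$$
F'+(\Theta-e)F=\phi^2\big[(y+j)^2-e(y+j)+j\Theta-j^2-3+\lambda\phi^2\big].
$$

The bracket is at least $-\frac14+j^2-3=0$, so $F\ge0$.

*Step 4: $E^2\le2\phi^2$.* The ratio $\varrho=E/\phi$ obeys $\varrho'=2a\phi-(\Theta-H_i+y)\varrho$. By (A.2), Step 3 and $\phi^2\le1$,

$$
\Theta-H_i+y>\tfrac{12}5-j+\delta+\delta/\phi^2>2\delta=a\phi\varrho .
$$

Hence $\varrho'<a\phi(2-\varrho^2)$, and $\varrho$ cannot reach $\sqrt2$.

*Step 5: $\Omega\equiv\Lambda-3-H_0^2\ge0$.* The field equations give

$$
\Omega'+2\Theta\Omega=\sum\Big[w'-2\delta+2(\Theta-H_0)w+\tfrac13\delta\,(4\phi^2-E^2)\Big].
$$

Since $w'=2\phi^2y\,(1-\lambda\phi^2/3)$, Step 3 gives $w'-2\delta\ge-\frac23\delta\phi^2-2j\phi^2$. Since $w\ge\frac56\phi^2$, (A.2) gives $2(\Theta-H_0)w\ge4\phi^2$. Each bracket is therefore at least

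$$
(4-\sqrt{13})\,\phi^2+\tfrac13\delta\,(2\phi^2-E^2),
$$

which is nonnegative by Step 4. So $\Omega\ge0$.

*Step 6.* Let $\xi=H_i+y$, the logarithmic derivative of $\sqrt h\,\phi_1$ or $\sqrt f\,\phi_2$. It satisfies

$$
\xi'+(\Theta+y-H_i)\,\xi=\Omega+\delta\,(H_0+H_i-e)+a^2(1-\phi^2)+\lambda\phi^2 .
$$

Every term on the right is nonnegative. Since $\xi$ is positive in the infrared, it is positive everywhere. ∎
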